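# A Short Proof That Quicksort Is Optimal With Equal Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wild's theorem that median-of-$k$ Quicksort with fat-pivot (three-way) partitioning sorts inputs with many duplicates using asymptotically $\alpha_k$ times the entropy per element, where $\alpha_k=\ln(2)/(H_{k+1}-H_{(k+1)/2})$, and is optimal up to this factor. The proof adds up one entropy inequality over all partitioning steps. It gives a smaller error term and needs no assumption on the number of duplicates. It therefore also proves the conjecture of Sedgewick and Bentley for all multisets.

## 1 Introduction

Suppose Quicksort takes its pivot as the median of $k$ elements. On $n$ distinct keys in random order it then makes about $\alpha_k n\log_2 n$ comparisons, and $\alpha_k\to1$ as $k\to\infty$. When keys repeat, the benchmark $\log_2 n$ is replaced by the entropy of the key frequencies. Sedgewick and Bentley [8] showed that fat-pivot Quicksort with $k=1$ stays within a factor $\alpha_1=2\ln 2$ of this benchmark. They conjectured that the factor tends to $1$ as $k$ grows.

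Wild [9] proved that the factor is $\alpha_k$ for independently drawn keys, provided each value is expected to occur $\Omega(n^\varepsilon)$ times. His proof passes to fringe-balanced search trees, uses tail bounds and a height bound to decouple the tree from the input, and estimates the search costs by two inductions. This paper proves the theorem without any of these steps.

**Methods.** Each partitioning step removes some of the entropy of the input, and the amounts removed add up to the total. If ties were broken, a step on $m$ elements would remove $m/\alpha_k\pm O(1)$ bits on average, whatever the multiplicities are. We show that ties change this amount by an error that can be charged to the copies of the pivot. An element is a copy of the pivot at most once, so the total error is small.

**Outline.** Sections 2 and 3 fix the notation and the input models. Section 4 reviews earlier work, and Section 5 states the results. Section 6 analyzes Quicksort, Section 7 gives the lower bound for all algorithms, and Section 8 combines the two. An optional appendix sharpens the error term to $O(n)$.

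## 2 Preliminaries

### 2.1 Notation

We write $\operatorname{ld}=\log_2$, $H_j=\sum_{i=1}^j1/i$ and $\mathcal H(\mathbf q)=\sum_v q_v\operatorname{ld}(1/q_v)$, with $0\operatorname{ld}0=0$. The sample size $k=2t+1$ is fixed, and
$$\alpha_k=\frac{\ln 2}{H_{k+1}-H_{t+1}}.$$
Unless stated otherwise, constants in $O$-terms depend only on $k$.

### 2.2 Fat-Pivot Quicksort

We analyze Algorithm 1 of [9]. A list of $m<k$ elements is sorted by Insertionsort. A list of $m\ge k$ elements undergoes a *step*:

1. The pivot $P$ is the median of the first $k$ keys, the *sample*.
2. All $m$ elements are compared with $P$. They are split, keeping their order, into $a$ smaller elements, $d\ge1$ equal elements and $b$ larger elements.
3. The smaller and the larger elements are sorted recursively.

The cost is the number of ternary comparisons, whose outcomes are $<$, $=$ and $>$.

### 2.3 Properties of the Entropy Function

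For nonnegative numbers $y_1,\dots,y_r$ with sum $m$, let
$$\Phi(y_1,\dots,y_r)=m\operatorname{ld}m-\sum_i y_i\operatorname{ld}y_i .$$
For $m>0$ this is $m\,\mathcal H(\mathbf y/m)\ge0$. We use two standard facts.

**Aggregation.** Replacing a block $\mathbf z$ of arguments by its sum lowers $\Phi$ by exactly $\Phi(\mathbf z)$. This is immediate from the definition.

**Gibbs' inequality.** If $w_1,\dots,w_r>0$ have sum at most $1$, then
$$\Phi(\mathbf y)\le\sum_i y_i\operatorname{ld}(1/w_i).$$
This follows by applying $\ln z\le z-1$ to $z=mw_i/y_i$. In particular, $\Phi(\mathbf y)\le m\operatorname{ld}r$.

We also note that, by convexity,
$$\operatorname{ld}\frac1{1-p}\le 2p\qquad(0<p\le\tfrac12).\tag{1}$$

## 3 Input Models

### 3.1 Multiset Model

A *profile* $\mathbf x=(x_1,\dots,x_u)$ with sum $n$ is given. The input is a uniformly random arrangement of the multiset that has $x_v$ copies of each value $v$.

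### 3.2 I.I.D. Model

A probability vector $\mathbf q=(q_1,\dots,q_u)$ with positive entries is given, and $n$ keys are drawn independently from it. We define the *truncated entropy*
$$\mathcal H^*_n(\mathbf q)=\sum_v q_v\operatorname{ld}\min\{1/q_v,\,n\}.$$
It equals $\mathcal H(\mathbf q)$ whenever $nq_v\ge1$ for all $v$.

### 3.3 Relation of the Two Models

Conditional on its profile $\mathbf X$, an i.i.d. input follows the multiset model. The next lemma is all we need to pass from one model to the other.

**Lemma 3.1 (Entropy of the Profile).** $\;\mathcal H_n^*(\mathbf q)-1\le\mathbb E[\mathcal H(\mathbf X/n)]\le\mathcal H_n^*(\mathbf q)$.

*Proof.* Fix $v$ and let $\mu=nq_v$, the mean of the binomial variable $X_v$. We claim that
$$\mu\operatorname{ld}\max\{1,\mu\}\;\le\;\mathbb E[X_v\operatorname{ld}X_v]\;\le\;\mu\operatorname{ld}(1+\mu)\;\le\;\mu\operatorname{ld}\max\{1,\mu\}+\mu .$$
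The first inequality holds because $z\operatorname{ld}z$ is convex and is nonnegative on the integers. For the second, the identity $j\binom nj=n\binom{n-1}{j-1}$ gives $\mathbb E[X_v\operatorname{ld}X_v]=\mu\,\mathbb E[\operatorname{ld}(1+B)]$ with $B\sim\mathrm{Bin}(n-1,q_v)$, and Jensen's inequality applies. The third is clear. Now sum over $v$, subtract from $n\operatorname{ld}n$, and divide by $n$. ∎

## 4 Previous Work

### 4.1 Multiset Sorting

Munro and Spira [6] gave an entropy lower bound for sorting multisets with ternary comparisons. Section 7 is a version of their decision-tree argument, which exploits that few comparisons need to end in a tie. Giving the outcome "$=$" a small adjustable weight is a device from the entropy bounds for optimal search trees; see Bayer [2] and Knuth [4, §6.2.2]. We use it in Sections 6 and 7.

### 4.2 Quicksort

For distinct keys, van Emden [3] obtained $\alpha_k$ from the information gained in a partitioning step. Our bookkeeping follows his idea, and Lemma 6.2 is a form of this classical computation.

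For equal keys and $k=1$, Sedgewick [7] found the exact average cost. Sedgewick and Bentley [8] bounded it in terms of the entropy, using an inequality that also appears in Allen and Munro [1].

The closest work is Wild's [9], and I know of no other proof of his theorem. He already uses aggregation, and he already compares the three-way split with a beta-distributed two-way split. He controls the difference in expectation, distinguishing whether or not some value has large probability. The new ingredient here is Lemma 6.1. It bounds the difference for every single split, in a form that can be summed over a run on a fixed multiset.

## 5 New Results

Let $C$ be the cost of Quicksort. Let $\mathrm{OPT}$ be the least expected cost of any comparison-based sorting algorithm, which may be randomized and may know $\mathbf x$ or $\mathbf q$.

**Theorem 5.1 (Main Result).** Let $\eta=\mathcal H(\mathbf x/n)$ in the multiset model and $\eta=\mathcal H_n^*(\mathbf q)$ in the i.i.d. model. Uniformly in $n$, $\mathbf x$ and $\mathbf q$,
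$$\mathbb E[C]=\alpha_k\,\eta\,n\pm O\bigl(n\operatorname{ld}(\eta+2)\bigr)
\qquad\text{and}\qquad
\mathrm{OPT}\ge\eta\,n-O\bigl(n\operatorname{ld}(\eta+2)\bigr).$$

Wild's main theorem [9, Theorem 5.1] is the case $\delta<2/(k+5)$ of the following consequence.

**Corollary 5.2 (Many Duplicates).** Draw $n$ keys independently from $\mathbf q^{(n)}$, where $\min_v nq_v^{(n)}=\Omega(n^\varepsilon)$ for some $\varepsilon>0$. Let $\mathcal H_n=\mathcal H(\mathbf q^{(n)})$. For every constant $\delta<1$, as $n\to\infty$,
$$\mathbb E[C]=\alpha_k\mathcal H_n\,n\pm O\bigl((\mathcal H_n^{1-\delta}+1)\,n\bigr),$$
where the implied constant may depend on $\delta$. This cost is asymptotically optimal up to the factor $\alpha_k$: it exceeds $\alpha_k\mathrm{OPT}$ by at most an error of the same order. In particular, $\limsup\mathbb E[C]/\mathrm{OPT}\le\alpha_k$ if $\mathcal H_n\to\infty$.

## 6 Quicksort With Equal Keys

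In this section we work in the multiset model.

### 6.1 Breaking Ties

Number the copies of each value, and order the elements first by key and then by number. The algorithm does not see these numbers. We may generate the input as a uniformly random permutation of the $n$ numbered elements.

*Given the pivots of its ancestors, every recursive call receives a fixed set of elements in uniformly random order.* To see this, assume it for one call and condition on its pivot $P$. Permute the elements with key below $P$ among their own positions. This does not change how many sample keys are below, equal to, or above $P$. So it leaves $P$ unchanged, and it can produce any order of the left sublist. The same holds for the right sublist.

In a step on $m$ elements, take the median of the sample in the refined order, and let $R$ be its rank among all $m$ elements. This element has key $P$, so
$$a<R\le a+d.\tag{2}$$
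The sample is a uniformly random $k$-subset. Hence, given the pivots of the ancestors,
$$\mathbb P[R=r]=\binom{r-1}{t}\binom{m-r}{t}\Big/\binom mk\qquad(1\le r\le m).\tag{3}$$
This distribution depends only on $m$.

### 6.2 A Single Step

We first compare the actual split $(a,d,b)$ with the tie-free split $(R,m-R)$.

**Lemma 6.1 (Effect of Ties).** In every step, and for every $p\in(0,\frac12]$,
$$-d\;\le\;\Phi(a,d,b)-\Phi(R,m-R)\;\le\;2pm+d\operatorname{ld}(1/p).$$

*Proof.* By (2) we can write $d=d_1+d_2$ with $d_1,d_2\ge0$, $R=a+d_1$ and $m-R=d_2+b$. Aggregating $\Phi(a,d_1,d_2,b)$ in two ways gives
$$\Phi(a,d,b)+\Phi(d_1,d_2)=\Phi(R,m-R)+\Phi(a,d_1)+\Phi(d_2,b).$$
All terms are nonnegative. The lower bound follows from $\Phi(d_1,d_2)\le d$. For the upper bound, apply Gibbs' inequality with weight $p$ on $d_1,d_2$ and weight $1-p$ on $a,b$. By (1),
$$\Phi(a,d_1)+\Phi(d_2,b)\le 2p(a+b)+d\operatorname{ld}(1/p).\qquad∎$$

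**Lemma 6.2 (Tie-Free Split).** If $m\ge k$ and $R$ has distribution (3), then $\mathbb E[\Phi(R,m-R)]=m/\alpha_k\pm O(1)$.

*Proof.* Let $f(z)=\frac{k!}{t!\,t!}z^t(1-z)^t$ and $h(z)=\Phi(z,1-z)\le1$. The numerator of (3) is $r^t(m-r)^t/(t!)^2\pm O(m^{k-2})$, and $1/\binom mk=k!\,m^{-k}(1\pm O(1/m))$. So, uniformly in $r$,
$$\mathbb P[R=r]=\tfrac1m f(r/m)\pm O(m^{-2}).$$
Since $\Phi(r,m-r)=m\,h(r/m)$, we get
$$\mathbb E[\Phi(R,m-R)]=\sum_{r=1}^m f(r/m)\,h(r/m)\pm O(1)=m\int_0^1 f(z)h(z)\,dz\pm O(1).$$
The Riemann sum estimate holds because $fh$ is bounded and is monotone on each half of $[0,1]$.

The beta integral gives $\int_0^1z^sf(z)\,dz=\prod_{j=t+1}^k\frac j{j+s}$. Differentiating at $s=1$ yields
$$\int_0^1 z\ln(z)f(z)\,dz=-\tfrac12(H_{k+1}-H_{t+1}).$$
By the symmetry $z\leftrightarrow1-z$, it follows that $\int_0^1fh=(H_{k+1}-H_{t+1})/\ln2=1/\alpha_k$. ∎

### 6.3 Summing Over All Steps

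**Proposition 6.3 (Cost on Multisets).** With $\eta=\mathcal H(\mathbf x/n)$,
$$\alpha_k\eta n-O\bigl(n\operatorname{ld}(\eta+2)\bigr)\;\le\;\mathbb E[C]\;\le\;\alpha_k\eta n+O(n).$$

*Proof.* All sums run over the steps of one execution. The copies of the pivot take no part in later steps, so $\sum d\le n$, and there are at most $n$ steps. Median selection and Insertionsort therefore cost $O(n)$ in total. Hence $\mathbb E[C]=s\pm O(n)$, where $s=\mathbb E[\sum m]$.

By aggregation, the value of $\Phi$ on the profile of a list equals $\Phi(a,d,b)$ plus its values on the profiles of the two sublists. Iterate this, starting from $\Phi(\mathbf x)=\eta n$. The lists left for Insertionsort are disjoint and contain fewer than $k$ values each, so they contribute at most $n\operatorname{ld}k$. Thus, in every execution,
$$\sum\Phi(a,d,b)=\eta n\pm O(n).\tag{4}$$

Next, apply Lemma 6.2 at each possible position in the recursion tree, conditional on the pivots of its ancestors. These pivots determine whether a step occurs there, and also its size $m$. As there are at most $n$ steps, summing over the positions gives
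$$\mathbb E\Bigl[\sum\Phi(R,m-R)\Bigr]=s/\alpha_k\pm O(n).\tag{5}$$

Now sum Lemma 6.1 over all steps and take expectations. By (4), (5) and $\sum d\le n$,
$$s/\alpha_k-O(n)\;\le\;\eta n\;\le\;s/\alpha_k+2ps+n\operatorname{ld}(1/p)+O(n).$$
The left inequality is the claimed upper bound. Choose $p=1/(\eta+2)$. The upper bound then gives $2ps=O(n)$, so the right inequality is the claimed lower bound. ∎

## 7 Lower Bound for Sorting

**Proposition 7.1 (Lower Bound).** In the multiset model, with $\eta=\mathcal H(\mathbf x/n)$,
$$\mathrm{OPT}\ge\eta n-n\operatorname{ld}(\eta+2)-4n.$$

*Proof.* By fixing its random choices, we may take the algorithm to be deterministic. We may also omit every comparison whose outcome "$=$" follows from earlier outcomes "$=$". Each remaining "$=$" merges two classes of elements known to be equal, so a run has fewer than $n$ of them.

There are $N=n!/\prod_vx_v!$ equally likely inputs. From $n!\ge(n/e)^n$ and $x_v!\le x_v^{x_v}$ we get $\operatorname{ld}N\ge\eta n-n\operatorname{ld}e$. The string of outcomes determines the sorting permutation, which together with $\mathbf x$ determines the input. So the $N$ outcome strings are distinct, and none is a prefix of another.

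Let $p=1/(\eta+2)$. Give the outcomes $<,=,>$ the weights $\frac{1-p}2,\,p,\,\frac{1-p}2$, and give each string the product $w$ of the weights of its letters. Since the strings are prefix-free, their weights sum to at most $1$. By (1), a string of length $c$ satisfies
$$\operatorname{ld}(1/w)\le(1+2p)\,c+n\operatorname{ld}(1/p).$$
Gibbs' inequality for $\mathbf y=(1,\dots,1)$ says that the average of $\operatorname{ld}(1/w)$ is at least $\operatorname{ld}N$. Therefore
$$\mathbb E[c]\;\ge\;\frac{\eta n-n\operatorname{ld}(e/p)}{1+2p}\;\ge\;(1-2p)\,\eta n-n\operatorname{ld}(e/p).$$
The claim follows from $2p\eta\le2$ and $\operatorname{ld}e\le2$. ∎

**Remark.** Theorem 10.1 of [9], adapting a reduction of Munro and Raman [5], states the stronger bound $\mathcal H(\mathbf q)n-n/\ln2-o(n)$ for i.i.d. inputs. That bound fails for ternary comparisons.

Take a perfect binary search tree with $L$ levels. Give each level probability $1/L$, shared evenly among its keys. The entropy is $(L-1)/2+\operatorname{ld}L$, while a search costs $(L+1)/2$ comparisons on average. For fixed $L$, an algorithm can find and order representatives of all the keys with an expected number of comparisons bounded independently of $n$. It can then classify the remaining elements by searching this tree. For $L=8$ this costs $4.5n+O(1)$, although $\mathcal H(\mathbf q)-1/\ln2>5$.

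Letting $L$ grow shows that the logarithmic loss in our lower bound is necessary. Wild's main theorem is unaffected, since its error term absorbs this loss.

## 8 Proof of Main Result

*Proof of Theorem 5.1.* For the multiset model, the claims are Propositions 6.3 and 7.1. For the i.i.d. model, apply these propositions conditionally on the profile $\mathbf X$ and take expectations. Let $Y=\mathcal H(\mathbf X/n)$ and $\eta=\mathcal H_n^*(\mathbf q)$. Lemma 3.1 gives $\eta-1\le\mathbb E[Y]\le\eta$, and then Jensen's inequality gives $\mathbb E[\operatorname{ld}(Y+2)]\le\operatorname{ld}(\eta+2)$. Both claims follow. ∎

*Proof of Corollary 5.2.* For large $n$ we have $nq^{(n)}_v\ge1$ for all $v$, so $\eta=\mathcal H_n$. For every $\delta<1$ we have $\operatorname{ld}(\eta+2)=O(\eta^{1-\delta}+1)$. All assertions now follow from the two bounds of Theorem 5.1. ∎

## 9 Conclusion

Wild's theorem follows from a deterministic inequality for one split and the classical computation for distinct keys. The argument applies to every multiset. Since $\alpha_k\to1$, it proves the Sedgewick–Bentley conjecture without any restriction on the multiplicities.

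Theorem 5.1 also settles two questions from the conclusion of [9]. The leading term is $\alpha_k\mathcal H(\mathbf x/n)\,n$ for arbitrary profiles. For i.i.d. inputs with very rare values, the right replacement for the entropy is $\mathcal H_n^*$.

**Extensions and Future Directions.** Our proof uses that a step on $m$ elements costs $m+O(1)$ comparisons whatever the profile is. This fails for partitioning around several pivots, and we make no claim about that case.

## Appendix A: A Linear Error Term

Nothing above depends on this appendix.

**Theorem A.1 (Linear Error).** In both models, with $\eta$ as in Theorem 5.1, $\mathbb E[C]=\alpha_k\eta n\pm O(n)$.

*Proof.* By Lemma 3.1 it suffices to treat multisets. Apply Lemma 6.1 with $p=\frac12\sqrt{d/m}$, chosen separately in each step. Since $\operatorname{ld}(1/p)\le1/p$, this gives
$$|\Phi(a,d,b)-\Phi(R,m-R)|\le3\sqrt{dm}.$$
By (4) and (5), it remains to show that $\mathbb E[\sum\sqrt{dm}\,]=O(n)$.

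Fix a value $v$ with $x_v\ge1$. The steps whose lists contain $v$ form a path in the recursion tree, and their sizes decrease and are at least $x_v$. In such a step, $v$ can be the pivot only if it occurs in the sample. This has conditional probability at most $kx_v/m$. So the expected contribution of the pivot $v$ is at most
$$k\,x_v^{3/2}\;\mathbb E\Bigl[\sum_{\text{path}}m^{-1/2}\Bigr].$$

On its support, (3) is proportional to $\prod_{i=1}^t(r-i)(m+1-r-i)$. It is therefore symmetric about $(m+1)/2$ and nonincreasing away from that point. The interval $[m/4,\,3m/4+1]$ has the same center and contains at least half of the integers $1,\dots,m$. So $R$ lies in it with probability at least $\frac12$, and in that case $a,b\le3m/4$ by (2).

Consequently, for each $j\ge0$, the expected number of steps on the path with $(4/3)^j\le m/x_v<(4/3)^{j+1}$ is at most $2$. This gives
$$\mathbb E\Bigl[\sum_{\text{path}}m^{-1/2}\Bigr]\le2x_v^{-1/2}\sum_{j\ge0}(3/4)^{j/2}=O(x_v^{-1/2}).$$
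The contribution of $v$ is thus $O(x_v)$, and summing over $v$ completes the proof. ∎

## References

[1] B. Allen and I. Munro. Self-organizing binary search trees. *Journal of the ACM* 25(4):526–535, 1978.

[2] P. J. Bayer. *Improved Bounds on the Cost of Optimal and Balanced Binary Search Trees.* Master's thesis, MIT, 1975.

[3] M. H. van Emden. Increasing the efficiency of quicksort. *Communications of the ACM* 13(9):563–567, 1970.

[4] D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching.* Addison-Wesley, 2nd edition, 1998.

[5] J. I. Munro and V. Raman. Sorting multisets and vectors in-place. In *WADS 1991*, LNCS 519, pages 473–480.

[6] I. Munro and P. M. Spira. Sorting and searching in multisets. *SIAM Journal on Computing* 5(1):1–8, 1976.

[7] R. Sedgewick. Quicksort with equal keys. *SIAM Journal on Computing* 6(2):240–267, 1977.

[8] R. Sedgewick and J. Bentley. *New research on theory and practice of sorting and searching* (1999) and *Quicksort is optimal* (2002). Talk slides.

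[9] S. Wild. Quicksort is optimal for many equal keys. In *ANALCO 2018*. Extended version: arXiv:1608.04906, whose numbering we cite.
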